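\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{As}[Thm]{Assumption}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathtt i}
\newcommand{\td}{\mathrm d}
\newcommand{\te}[1]{\mathrm e^{#1}}
\newcommand{\WH}{\widehat}

\title{A short solution of an inverse first-passage time problem\\
for L\'evy processes by ladder heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a L\'evy process with $E[\te{\varepsilon X_1}]<1$ for some
$\varepsilon>0$, killed when it becomes negative. Davis and Pistorius solved
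a randomized inverse first-passage time problem for $X$ by finding its
$\lambda$-invariant distributions. We give a short proof of their theorem.
A single convolution identity turns $\lambda$-invariance into a
lack-of-memory property, and yields existence, the explicit formula and
uniqueness for all admissible rates $\lambda$ at once, the critical rate
included. The only result taken from fluctuation theory is the Wiener--Hopf
factorization at an exponential time. The proof also shows that uniqueness
holds exactly when $X$ does not live on a lattice.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a structural model of credit risk, a firm defaults when a stochastic
process first falls below a barrier. The market supplies the law of the
default time, and the modeller has to produce a process and a barrier that
match it. Davis and Pistorius~\cite{DP} proposed to keep the barrier at zero,
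and to adjust instead the initial distribution and the clock of a L\'evy
process $X$. This can be done explicitly once one knows a
\emph{$\lambda$-invariant distribution}: an initial law which the process,
killed below zero, preserves up to the factor $\te{-\lambda t}$.

The main theorem of \cite{DP}, Theorem~2.6 there, gives such a distribution
for each $\lambda$ in an interval $(0,\lambda^*]$ and asserts that it is
unique. Existence is derived in \cite{DP} from the behaviour of the
Wiener--Hopf factors under Esscher transforms and a conditional limit theorem
for the reflected process and the infimum. Uniqueness is approached by a
contraction argument in a space of measures. At $\lambda=\lambda^*$ both parts
call for further work, namely a weak limit and a complex change of measure.

Several special cases have been treated by other means. Kyprianou and
Palmowski~\cite{KP} obtained the critical distribution as a Yaglom limit under
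additional assumptions. Groisman and Jonckheere~\cite{GJ} proved existence for
processes with a Gaussian component and two-sided exponential moments, using
an Esscher transform and the harmonicity of the ladder renewal function.
Yamato~\cite{Yamato} proved existence and uniqueness for spectrally positive
processes by means of scale functions.

Here we prove the full theorem by a direct calculation with finite measures.
Interchanging the two Wiener--Hopf factors replaces $X$ by a random walk, and
cancelling the ascending ladder factor of that walk leaves an equation whose
solution is the exponential law. No change of measure, conditional limit
theorem or fixed-point theorem is needed, and $\lambda^*$ plays no special
role.

The individual devices are classical. Doney~\cite{Doney} regrouped the
Wiener--Hopf factors to show that successive local extrema of a L\'evy process
form a random walk. The study of convolution equations on a half-line through
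fluctuation theory goes back to Spitzer~\cite{Spitzer}; see also
Feller~\cite{Feller}, Chapter~XII. Closest to our treatment of the random walk
are Alzaid et al.~\cite{ALRS}, who used ladder variables to reduce such
equations to the integrated Cauchy equation of Lau and Rao~\cite{LR}, and
Ignatiouk-Robert~\cite{IR}, who uses the fact that a harmonic function of a
killed walk is superharmonic for its ladder process. Alsmeyer and
Mallein~\cite{AM} give a related uniqueness result for centred walks. We prove
the case of the Lau--Rao theorem that we need, following the well-known
martingale proof of the Choquet--Deny theorem \cite{CD,DSW}. What this paper
adds is the reduction of the theorem of \cite{DP} to these elementary steps.

Section~\ref{sec:main} contains the statement and its consequence for the
inverse problem. Two lemmas on the Wiener--Hopf factorization are proved in
Section~\ref{sec:WH}, and the theorem in Section~\ref{sec:proof}.

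\section{Problem formulation and main result}\label{sec:main}

Throughout, $X$ is a real L\'evy process whose paths are not monotone. It
starts from $0$ under $P$, and from the distribution $\mu$ under $P^\mu$. We
write $\R^+=[0,\infty)$ and
\[
X^*(t)=\sup_{s\le t}X_s,\qquad X_*(t)=\inf_{s\le t}X_s,\qquad
\tau=\inf\{t\ge0: X_t<0\}.
\]
We call $X$ \emph{lattice} if, for some $a>0$, its paths stay in $a\Z$ almost
surely under $P$.

\begin{Def}
A probability measure $\mu$ on $\R^+$ is \emph{$\lambda$-invariant} if
\[
P^\mu(X_t\in D,\ t<\tau)=\te{-\lambda t}\mu(D)
\qquad\text{for all $t\ge0$ and all Borel sets $D\subset\R^+$.}
\]
\end{Def}

\begin{As}\label{as}
There is an $\varepsilon>0$ with $E[\te{\varepsilon X_1}]<1$.
\end{As}

The function $\psi(s)=\log E[\te{sX_1}]$ is convex and lower semicontinuous,
vanishes at $0$, and tends to $\infty$ as $s\to\infty$ because $P(X_1>0)>0$.
Under Assumption~\ref{as} it therefore attains its minimum $-\lambda^*<0$ at
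some $\theta^*>0$, and is continuous on $[0,\theta^*]$. For
$\lambda\in(0,\lambda^*]$, let $r$ be the least positive root of
$\psi=-\lambda$, denoted $\bar\phi(-\lambda)$ in \cite{DP}. Thus
\begin{equation}\label{eq:r}
\psi(r)=-\lambda,\qquad -\lambda<\psi(s)\le0\quad\text{for }0\le s<r.
\end{equation}
With $e(q)$ an exponential time of rate $q$ independent of $X$, the positive
Wiener--Hopf factor is
\[
\Psi^+(q,\ii\theta)=E\bigl[\te{-\theta X^*(e(q))}\bigr],
\qquad q>0,\ \theta\ge0.
\]
As in \cite{DP}, $\Psi^+(-\lambda,\ii\theta)$ is the value obtained by
continuing this function analytically in $q$ to $q>-\lambda$ and letting
$q\downarrow-\lambda$. Lemma~\ref{lem:zeta} shows that this value exists.

\begin{Thm}\label{thm}
Let Assumption~\ref{as} hold and let $\lambda\in(0,\lambda^*]$.
\begin{enumerate}
\item[\textup{(i)}] There is a $\lambda$-invariant distribution $\mu_\lambda$
with Laplace transform
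\begin{equation}\label{eq:mu}
\WH\mu_\lambda(\theta)=\frac r{r+\theta}\,\Psi^+(-\lambda,\ii\theta),
\qquad\theta\ge0.
\end{equation}
\item[\textup{(ii)}] It is the only $\lambda$-invariant distribution if and
only if $X$ is not lattice.
\end{enumerate}
\end{Thm}

\begin{Rem}
This is Theorem~2.6 of \cite{DP}, with the exact condition for uniqueness.
Assumption~2.1 of that paper asks for a Gaussian component, an infinite L\'evy
measure, or an atomless L\'evy measure charging $(-\infty,0)$. Each of these
rules out lattice processes. That assumption is not repeated in the statement
of Theorem~2.6, but (ii) shows that lattice processes do have to be excluded
from its uniqueness claim. The exponent $-\varepsilon X_1$ in that statement
is a misprint for the $\varepsilon X_1$ of Assumption~2.5 in \cite{DP}.
\end{Rem}

The solution of the inverse problem (\cite{DP}, Corollary~2.7) follows at once.

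\begin{Cor}
Let $H$ be a continuous distribution function with $H(0)=0$, and put
$I(t)=-\lambda^{-1}\log(1-H(t))$. Under $P^{\mu_\lambda}$, the first-passage
time $\tau'$ of $X\circ I$ below zero has distribution function $H$.
\end{Cor}

\begin{proof}
If $H(t)<1$, the continuity of $I$ gives
$\{\tau>I(t)\}\subset\{\tau'>t\}\subset\{\tau\ge I(t)\}$. As $\tau$ is
exponential with rate $\lambda$, both outer events have probability $1-H(t)$.
The case $H(t)=1$ follows by monotonicity and the continuity of $H$.
\end{proof}

\subsection{Example}
Let $X$ jump by $+1$ at rate $1$ and by $-1$ at rate $4$. Then
$\psi(s)=\te s+4\te{-s}-5$ and $\lambda^*=1$. The weights
$p_n=(n+1)2^{-n-2}$, $n\ge0$, sum to one and satisfy
$p_{n-1}+4p_{n+1}-5p_n=-p_n$, with $p_{-1}=0$. Hence
$\sum_{n\ge0}p_n\delta_{n+u}$ is $1$-invariant for every $u\in[0,1)$, which
illustrates the role of the lattice condition in (ii).

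\section{Wiener--Hopf factorization and ladder heights}\label{sec:WH}

\subsection{Preliminaries}
From now on we fix $\lambda\in(0,\lambda^*]$ and put
\[
z=1+\lambda .
\]
Convolution of measures on $\R$ is written as a product, with unit
$\delta=\delta_0$. For a measure $m$ we write $\|m\|$ for its total mass,
$\WH m(\theta)=\int\te{-\theta x}m(\td x)$ for its Laplace transform, and
$[m]$ for its restriction to $\R^+$.

Let $e=e(1)$, and let $F$, $F_+$ and $F_-$ be the laws under $P$ of $X_e$,
$X^*(e)$ and $X_*(e)$. The Wiener--Hopf factorization (Sato~\cite{Sato},
Section~45), applied to $X$ and to $-X$, states that
\begin{equation}\label{eq:WH}
\bigl(X^*(e),\,X_e-X^*(e)\bigr)\quad\text{and}\quad
\bigl(X_e-X_*(e),\,X_*(e)\bigr)\quad\text{both have law }F_+\otimes F_- .
\end{equation}
In particular, $F=F_+F_-$. Besides \eqref{eq:WH} we use only basic martingale
theory and the Hewitt--Savage zero--one law.

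Let $(W_n)$ be a random walk with step distribution $F$ and $W_0=0$. Its first
ladder epochs are $\sigma=\inf\{n\ge1:W_n>0\}$ and
$\rho=\inf\{n\ge1:W_n\le0\}$. Define measures on $(0,\infty)$ and on
$(-\infty,0]$, respectively, by
\[
A(\td x)=E[z^\sigma;\ \sigma<\infty,\ W_\sigma\in\td x],\qquad
B(\td x)=E[z^\rho;\ \rho<\infty,\ W_\rho\in\td x],
\]
and put $U=\sum_{j\ge0}A^j$.

\subsection{The factors at the rate $-\lambda$}
The identity in the next lemma is familiar for weights $z\le1$. It survives
for our $z>1$ because $A$ still has mass less than one.

\begin{Lemma}\label{lem:ladder}
We have $\|A\|<1$, $\|B\|<\infty$, $\WH B(-r)=1$ and
\begin{equation}\label{eq:fact}
\delta-zF=(\delta-B)(\delta-A).
\end{equation}
\end{Lemma}

\begin{proof}
Since $\WH F(-s)=1/(1-\psi(s))$ for $0\le s\le r$, \eqref{eq:r} gives
\begin{equation}\label{eq:Fr}
z\WH F(-r)=1,\qquad z\WH F(-s)>1\quad\text{for }0\le s<r.
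\end{equation}
Thus $z^n\te{rW_n}$ is a positive martingale, and optional stopping with
Fatou's lemma yields $\WH A(-r)\le1$ and $\WH B(-r)\le1$. As $A$ is carried by
$(0,\infty)$, it follows that $\|A\|<1$. So $U$ is finite and is the inverse
of $\delta-A$.

By the strong Markov property, $U(\td x)$ is the sum over $n\ge0$ of
$z^nP(W_n\in\td x,\ W_n>W_j\text{ for all }j<n)$. Reversing the order of the
first $n$ steps, we get
\[
U(\td x)=\sum_{n\ge0}z^nP(W_n\in\td x,\ \rho>n).
\]
One more step of the walk gives $\delta+zFU=U+B$. Hence $B$ is finite and
$(\delta-zF)U=\delta-B$, which is \eqref{eq:fact}.

For $0\le s<r$, \eqref{eq:fact} and \eqref{eq:Fr} show that
$(1-\WH B(-s))(1-\WH A(-s))<0$. The second factor is nonnegative, so
$\WH B(-s)>1$. Letting $s\uparrow r$ gives $\WH B(-r)\ge1$.
\end{proof}

Put $c=1-\|A\|$, so that $\zeta=cF_+U$ is a probability measure on $\R^+$.

\begin{Lemma}\label{lem:zeta}
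For $\theta\ge0$, the value $\Psi^+(-\lambda,\ii\theta)$ exists and equals
$\WH\zeta(\theta)$.
\end{Lemma}

\begin{proof}
Let $T_0=0$, and let $T_1<T_2<\cdots$ be the points of an independent Poisson
process of rate one. Write $X_{T_n}-X_{T_{n-1}}=\xi_n^++\xi_n^-$, where
$\xi_n^+$ is the supremum of $X-X_{T_{n-1}}$ on $[T_{n-1},T_n]$. By
\eqref{eq:WH}, the variables $\xi_n^\pm$ are all independent, with laws
$F_\pm$. We may therefore take $W_n=\sum_{j=1}^n(\xi_j^-+\xi_{j+1}^+)$. This
walk is independent of $\xi_1^+$, and the supremum of $X$ on $[T_n,T_{n+1}]$
is $\xi_1^++W_n$.

For $0<w<1$, let $N$ be independent of everything else, with $P(N\ge n)=w^n$
for $n\ge0$. Then $T_{N+1}$ is exponential with rate $1-w$, and
\[
X^*(T_{N+1})=\xi_1^++\max_{n\le N}W_n .
\]
Put $g(w,\theta)=E[w^\sigma\te{-\theta W_\sigma};\sigma<\infty]$. Splitting
according to whether $\sigma>N$ or $\sigma\le N$, we see that the Laplace
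transform $M$ of the maximum satisfies $M=1-g(w,0)+g(w,\theta)M$. Hence
\[
\Psi^+(1-w,\ii\theta)=\WH F_+(\theta)\,\frac{1-g(w,0)}{1-g(w,\theta)},
\qquad 0<w<1.
\]
The power series $g(\cdot,\theta)$ has nonnegative coefficients, and
$g(z,\theta)=\WH A(\theta)<1$. So the right-hand side is analytic for $|w|<z$
and continuous for $|w|\le z$. At $w=z$, where $1-w=-\lambda$, it equals
$\WH\zeta(\theta)$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

We first show that $\zeta$ is a factor of every $\lambda$-invariant
distribution, and find the equation for the other factor.

\begin{Prop}\label{prop:red}
A probability measure $\mu$ on $\R^+$ is $\lambda$-invariant if and only if
$\mu=\zeta\gamma$ for a probability measure $\gamma$ on $\R^+$ such that
\begin{equation}\label{eq:gamma}
\gamma=[B\gamma].
\end{equation}
\end{Prop}

\begin{proof}
\emph{Step 1: an exponential time.} Let $(K_t)$ be the semigroup of $X$ killed
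at $\tau$. We claim that $\mu$ is $\lambda$-invariant if and only if
\begin{equation}\label{eq:res}
\mu=z\int_0^\infty\te{-s}\mu K_s\,\td s .
\end{equation}
Necessity follows by integration. Conversely, applying $K_t$ to
\eqref{eq:res} shows that $f(t)=\te{-t}\mu K_t(D)$ satisfies
$f(t)=z\int_t^\infty f(s)\,\td s$ and $f(0)=\mu(D)$. Thus
$f(t)=\te{-zt}\mu(D)$, as claimed.

\emph{Step 2: interchanging the factors.} Since $P^\mu(\tau=e)=0$, the
integral in \eqref{eq:res} is the measure $P^\mu(X_e\in\cdot\,,X_*(e)\ge0)$.
By \eqref{eq:WH} this is $F_+[F_-\mu]$, so \eqref{eq:res} reads
$\mu=zF_+[F_-\mu]$. This holds if and only if $\mu=F_+\alpha$ for a
probability measure $\alpha$ on $\R^+$ with
\begin{equation}\label{eq:alpha}
\alpha=z[F\alpha].
\end{equation}
Indeed, take $\alpha=z[F_-\mu]$ in one direction, and convolve
\eqref{eq:alpha} with $F_+$ in the other.

\emph{Step 3: cancelling $\delta-A$.} The equivalent relations
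\[
\alpha=cU\gamma,\qquad c\gamma=(\delta-A)\alpha
\]
define a mass-preserving bijection of the finite signed measures on $\R^+$.
Under it, $F_+\alpha=\zeta\gamma$ and, by \eqref{eq:fact},
$(\delta-zF)\alpha=c(\delta-B)\gamma$. Restricting to $\R^+$, we find that
\eqref{eq:alpha} is equivalent to \eqref{eq:gamma}.

Clearly $\gamma\ge0$ implies $\alpha\ge0$. Conversely, let $\alpha\ge0$ solve
\eqref{eq:alpha}, and let $D\subset\R^+$ be a Borel set. For $n<\sigma$ we
have $D-W_n\subset\R^+$, so \eqref{eq:alpha} makes
$z^{n\wedge\sigma}\alpha(D-W_{n\wedge\sigma})$ a nonnegative martingale. By
Fatou's lemma,
\[
\alpha(D)\ge E[z^\sigma\alpha(D-W_\sigma);\ \sigma<\infty]=(A\alpha)(D),
\]
that is, $\gamma\ge0$.
\end{proof}

Equation \eqref{eq:gamma} is an averaged lack-of-memory property. By
Lemma~\ref{lem:ladder}, there is a random variable $V\ge0$ such that $-V$ has
law $\te{ry}B(\td y)$, and $E[\te{rV}]=\|B\|<\infty$. Evaluating both sides of
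\eqref{eq:gamma} on the sets $[x,\infty)$, we see that it is equivalent to
\begin{equation}\label{eq:k}
k(x)=E[k(x+V)]\quad\text{for all }x\ge0,
\qquad\text{where }k(x)=\te{rx}\gamma([x,\infty)).
\end{equation}
The exponential law with rate $r$ is the solution $k\equiv1$.

\begin{Prop}\label{prop:exp}
If $X$ is not lattice and the probability measure $\gamma$ on $\R^+$ satisfies
\eqref{eq:k}, then $k\equiv1$.
\end{Prop}

\begin{proof}
The event $\{\rho=1\}$ shows that $B\ge zF$ on $(-\infty,0)$, and $F$ charges
this half-line because $X$ is not monotone. So we can fix $h>0$ with
$p=P(V\ge h)>0$.

\emph{Step 1: $k$ is bounded.} Integrating \eqref{eq:k} gives
$\int_0^xk=E\int_V^{x+V}k$. Also $k\ge\te{-rh}k(x+h)$ on $[x,x+h]$, and
$k(u)\le\te{ru}$. Hence, for all $x\ge0$,
\[
ph\,\te{-rh}k(x+h)\le E\int_x^{x+V}k(u)\,\td u
=E\int_0^Vk(u)\,\td u\le\frac{E[\te{rV}]}r<\infty .
\]

\emph{Step 2: $V$ is a period of $k$.} Let $V_1,V_2,\ldots$ be independent
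copies of $V$, and fix $x\ge0$. Then $k(x+V_1+\cdots+V_n)$ is a bounded
martingale. Its limit is unchanged by finite permutations of the $V_j$, and
so is almost surely constant by the Hewitt--Savage law. The martingale is
therefore constant, and $k(x+V)=k(x)$ almost surely. Almost surely this holds
for all rational $x\ge0$, and then for all $x\ge0$ since $k$ is
left-continuous.

\emph{Step 3: the periods are dense.} The periods $y\ge0$ of $k$, together
with their negatives, form a subgroup of $\R$, which is nontrivial by Step~2.
Suppose that it is $a\Z$ with $a>0$. Then $V\in a\Z$ almost surely, so all
negative points of the support $S$ of $F$ lie in $a\Z$; fix one of them, $y$.
The set $S$ is closed under addition, because
$F^2=\int_0^\infty t\te{-t}P(X_t\in\cdot\,)\,\td t$ is absolutely continuous
with respect to $F$. For $x\in S$ and large $n$, the point $x+ny$ is thus a
negative point of $S$, whence $x\in a\Z$. So $F(a\Z)=1$. By Fubini's theorem
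and right-continuity $X$ is lattice, contrary to our assumption.

The group is therefore dense. Hence $k=k(0)=1$ on a dense subset of $\R^+$,
and everywhere by left-continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $\mu_\lambda$ be the convolution of $\zeta$ with the exponential law of
rate $r$. It has Laplace transform \eqref{eq:mu} by Lemma~\ref{lem:zeta}, and
it is $\lambda$-invariant by Proposition~\ref{prop:red}, since $k\equiv1$
solves \eqref{eq:k}. If $X$ is not lattice, Propositions~\ref{prop:red}
and~\ref{prop:exp} show that there is no other $\lambda$-invariant
distribution.

If $X$ lives on $a\Z$, then $X_t$ modulo $a$ does not change with $t$.
Conditioning $\mu_\lambda$ on $a\Z+[0,a/2)$ or on the complement therefore
preserves $\lambda$-invariance. Both sets have positive mass, because
$\mu_\lambda$ has an exponential factor, so we obtain two distinct
$\lambda$-invariant distributions.
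\end{proof}

\begin{thebibliography}{99}

\bibitem{AM}
Alsmeyer, G. and Mallein, B. (2019). A simple method to find all solutions to
the functional equation of the smoothing transform. arXiv:1907.04111.

\bibitem{ALRS}
Alzaid, A. A., Lau, K.-S., Rao, C. R. and Shanbhag, D. N. (1988). Solution of
Deny convolution equation restricted to a half line via a random walk
approach. \emph{J. Multivariate Anal.} \textbf{24} 309--329.

\bibitem{CD}
Choquet, G. and Deny, J. (1960). Sur l'\'equation de convolution
$\mu=\mu*\sigma$. \emph{C. R. Acad. Sci. Paris} \textbf{250} 799--801.

\bibitem{DP}
Davis, M. H. A. and Pistorius, M. R. (2015). Explicit solution of an inverse
first-passage time problem for L\'evy processes and counterparty credit risk.
\emph{Ann. Appl. Probab.} \textbf{25} 2383--2415. arXiv:1306.2719.

\bibitem{Doney}
Doney, R. A. (2004). Stochastic bounds for L\'evy processes.
\emph{Ann. Probab.} \textbf{32} 1545--1552.

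\bibitem{DSW}
Doob, J. L., Snell, J. L. and Williamson, R. E. (1960). Application of
boundary theory to sums of independent random variables. In
\emph{Contributions to Probability and Statistics} 182--197. Stanford Univ.
Press.

\bibitem{Feller}
Feller, W. (1971). \emph{An Introduction to Probability Theory and Its
Applications, Vol.~II}, 2nd ed. Wiley, New York.

\bibitem{GJ}
Groisman, P. and Jonckheere, M. (2016). Front propagation and
quasi-stationary distributions for one-dimensional L\'evy processes.
arXiv:1609.09338.

\bibitem{IR}
Ignatiouk-Robert, I. (2018). Harmonic functions of random walks in a
semigroup via ladder heights. arXiv:1803.05682.

\bibitem{KP}
Kyprianou, A. E. and Palmowski, Z. (2006). Quasi-stationary distributions for
L\'evy processes. \emph{Bernoulli} \textbf{12} 571--581.

\bibitem{LR}
Lau, K.-S. and Rao, C. R. (1982). Integrated Cauchy functional equation and
characterizations of the exponential law. \emph{Sankhy\=a Ser.~A}
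\textbf{44} 72--90.

\bibitem{Sato}
Sato, K. (1999). \emph{L\'evy Processes and Infinitely Divisible
Distributions}. Cambridge Univ. Press.

\bibitem{Spitzer}
Spitzer, F. (1957). The Wiener--Hopf equation whose kernel is a probability
density. \emph{Duke Math. J.} \textbf{24} 327--343.

\bibitem{Yamato}
Yamato, K. (2022). Existence of quasi-stationary distributions for spectrally
positive L\'evy processes on the half-line. arXiv:2208.11734.

\end{thebibliography}
\end{document}
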